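\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\phi\varphi
\renewcommand\epsilon\varepsilon
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\cA{\mathcal{A}}
\newcommand\ff{\mathbf{f}}

\title{The independence property for \(F\)-automatic sets}
\author{Claude}
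\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let \(\Gamma\) be a finitely generated abelian group and \(F\) an expanding endomorphism. We classify the NIP expansions of \((\Gamma,+)\) by \(F\)-automatic sets. They are the reducts of an explicit family of structures, built from invariant subgroups and \(F\)-sparse sets by giving each irreducible piece of \(\Gamma\) either an ordering or the \(F\)-adic valuation, but never both. We also show, for \(F\)-automatic \(A\), that the formula \(x+y\in A\) has the independence property if and only if \(A\) shatters an \(F\)-cycle. This condition is decidable. When no eigenvalue of \(F\) has a rational power, the two forms of NIP coincide and the NIP sets have a simple normal form.
\end{abstract}
\tableofcontents

\section{Introduction}
Let \(F\) be an injective endomorphism of an abelian group \(\Gamma\), and suppose there is a finite set of digits with which every element can be written as \(s_0+Fs_1+\cdots+F^ns_n\). A subset of \(\Gamma\) is \(F\)-automatic if a finite automaton can tell from the digits whether an element belongs to it. Bell and Moosa \cite{BM} introduced these sets to capture the \(F\)-sets that occur in the isotrivial Mordell--Lang theorem of Moosa and Scanlon \cite{MS}. Hawthorne \cite{H1,H2} began the project of locating them in the stability-theoretic hierarchy, and proved in \cite{H2} that for finitely generated \(\Gamma\) the structure \((\Gamma,+,A)\) is NIP whenever \(A\) is \(F\)-sparse.

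Sparsity is far from necessary. For \(\Gamma=\Z\) and \(F=2\), the ordering is automatic and gives an NIP structure. So does the \(2\)-adic valuation, but the two together do not \cite{AdE}. Our aim is to determine exactly which \(F\)-automatic sets are NIP. There are two questions here, since one can ask about the single formula \(x+y\in A\) or about the whole theory.

For the formula, our main results are:
\begin{itemize}
\item An \(F\)-automatic set \(A\) has the independence property if and only if it shatters every finite subset of some infinite \(F\)-cycle \(\{a+F^ra+\cdots+F^{rn}a:n<\omega\}\), and this can be decided from an automaton. This is Theorem~\ref{thm:local}. It does not require \(\Gamma\) to be finitely generated.
\item The subshift generated by an \(F\)-automatic set is tame if and only if it is null (Corollary~\ref{cor:tame}).
\end{itemize}
For the theory, with \(\Gamma\) finitely generated, they are:
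\begin{itemize}
\item An expansion of \((\Gamma,+)\) by \(F\)-automatic relations is NIP if and only if it is a reduct of one of the structures \(\cM(\cC,\cO)\) of Definition~\ref{def:M}. This is Theorem~\ref{thm:main}. Here \(\cC\) is a system of invariant subgroups and \(\cO\) is a set of subquotients of rank one. The structure names the subgroups in \(\cC\), all \(F\)-sparse sets, orderings on the members of \(\cO\), and the \(F\)-adic valuation on the subquotients that do not involve \(\cO\). No irreducibility or diagonalizability of \(F\) is assumed.
\item If no eigenvalue of \(F\) has a rational power, as for the base \(2+i\) on \(\Z[i]\), then \(x+y\in A\) is NIP if and only if \((\Gamma,+,A)\) is. This happens if and only if \(A\) is a finite union of sets of the form
\[
\{(a_0+h_0)+F^{rn_1}(a_1+h_1)+\cdots+F^{rn_k}(a_k+h_k): 0\le n_1\le\cdots\le n_k,\ h_i\in H_i\}
\]
with each \(H_i\) an invariant subgroup (Corollary~\ref{cor:irrational}).
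\end{itemize}
For general \(F\) we characterize the sets for which the formula is NIP (see also Corollary~\ref{cor:criterion}), but we do not give a normal form for them.

Apart from \cite{H2}, the closest earlier work concerns \(\Gamma=\Z\). Lambotte and Point \cite{LP} proved that \((\Z,+,<,d^\N)\) is NIP; see also \cite{H1}. Bell, Block Gorman and Schulz \cite{BBS} showed that a \(d\)-automatic subset of \(\N\) is either definable in \((\N,+,d^\N)\) or defines all \(d\)-automatic sets over \((\N,+)\). Fuhrmann, Kellendonk and Yassawi \cite{FKY} characterized the non-tame substitutional Toeplitz shifts by the presence of two cycles through one vertex of a graph, and our ``tangles'' are a relative of that configuration. Gr\"oger and Krawczyk \cite{GK} proved that tameness and nullness agree for minimal automatic systems in dimension one. We use two tools from model theory: indiscernibles indexed by random graphs \cite{Scow,CPT}, and Shelah's theorem on externally definable sets \cite{Sh}. The recovery of a set from its boundary and its projections in Theorem~\ref{thm:definable} is in the spirit of Muchnik's criterion \cite{Mu}.

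\section{Preliminaries}
Let \(\Gamma\) be an abelian group and \(F\) an injective endomorphism, some power of which admits a spanning set in the sense of \cite{BM,H2}. Passing to a power of \(F\) does not change the automatic sets. So we may fix a finite symmetric \(\Sigma\subseteq\Gamma\) containing \(0\) such that every element has a finite expansion with digits in \(\Sigma\). We identify sets with their characteristic functions, and we write
\[
\partial_tA=\{x:A(x+t)\ne A(x)\}.
\]

A \emph{step} of length \(|f|=n\ge0\) is a map \(f(x)=a+F^nx\) with \(a\in\Gamma\). Composition is written as juxtaposition. Two steps of the same length differ by a constant \(f-g\in\Gamma\), and \(ufh-ugh=F^{|u|}(f-g)\). We identify a digit \(\sigma\) with the step \(x\mapsto\sigma+Fx\), so that a string of digits is a step. The set \(Af:=f^{-1}(A)\) is called a \emph{residual} of \(A\). A \emph{loop} of a set \(\phi\) is a step \(f\) of positive length with \(\phi f=\phi\).

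\begin{fact}[{\cite[Theorem 4.2 and the proof of Lemma 7.6]{H2}}]\label{fact:kernel}
Let \(S\supseteq\Sigma\) be finite. A set \(A\) is \(F\)-automatic if and only if \(\{Ag:g\in S^*\}\) is finite. The \(F\)-automatic subsets of the powers of \(\Gamma\) include those definable in \((\Gamma,+)\), and are closed under Boolean operations and projections.
\end{fact}

For automatic \(A\) put \(\cK=\{Ag:g\in(\Sigma+\Sigma)^*\}\). The \emph{type} of \(y\in\Gamma\) is \(\tau(y)=(\phi(y))_{\phi\in\cK}\). Strings over \(\Sigma+\Sigma\) act on \(\cK\) on the right, and on the finite set of types on the left by \(g\tau(y)=\tau(gy)\). We write \(\phi\tau\) for the value \(\phi(y)\) at any \(y\) of type \(\tau\).

We say that \(A\) \emph{shatters} a finite set \(S\) if every subset of \(S\) has the form \(S\cap(A-a)\). It has the \emph{independence property} (IP) if it shatters arbitrarily large finite sets, and is \emph{NIP} otherwise. Residuals, translates and Boolean combinations of NIP sets are NIP. Definability always allows parameters. A subset of a structure is \emph{externally definable} if it is the trace of a set definable in an elementary extension.

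\begin{fact}[\cite{Sh}]\label{fact:shelah}
The expansion of an NIP structure by all its externally definable sets is NIP.
\end{fact}

\begin{fact}[\cite{Scow,CPT}]\label{fact:ind}
Suppose a definable relation \(R(x,y)\) contains every finite bipartite graph as an induced subgraph. Then in some elementary extension there are elements \(a_i,b_j\), indexed by the two sides of the generic ordered bipartite graph, such that \(R(a_i,b_j)\) holds exactly on the edges, and the type of a finite tuple of these elements depends only on the order and adjacency relations among its indices.
\end{fact}

\section{A characterization of the independence property}
\begin{definition}
A \emph{tangle} for \(A\) consists of a residual \(\phi=Au\), a point \(y\), and steps \(f_0,f_1,g_0,g_1,v_0,v_1\) of a common length such that:
\begin{enumerate}
\item \(f_1-f_0=g_1-g_0=v_1-v_0\);
\item \(f_0\) and \(f_1\) are loops of \(\phi\);
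\item \(\phi(v_\epsilon wy)=\epsilon\) for \(\epsilon\in\{0,1\}\) and every word \(w\) in \(g_0,g_1\).
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:local}
Suppose \(A\subseteq\Gamma\) is \(F\)-automatic. The following are equivalent:
\begin{enumerate}
\item \(A\) has IP.
\item \(A\) has a tangle.
\item \(A\) shatters every finite subset of some infinite \(F\)-cycle.
\end{enumerate}
Whether they hold can be decided from an automaton for \(A\) over \(\Sigma+\Sigma\).
\end{theorem}
\begin{proof}
It is clear that (3) implies (1). Suppose we have a tangle, with common length \(r\) and common difference \(t\). For \(0\le i\le n\) let \(x_i=uf_0^iv_0g_0^{n-i}(y)\). For any \(\epsilon_0,\ldots,\epsilon_n\in\{0,1\}\) we have
\[
x_i+\sum_{j\le n}\epsilon_jF^{|u|+rj}t\in A\iff\epsilon_i=1.
\]
So \(A\) shatters the \(n+1\) points \(x_i\). Now \(x_{i+1}-x_i=F^{ri}a\), where \(a=F^{|u|}(f_0v_0-v_0g_0)\) does not depend on \(n\). Hence \(x_1-x_0,\ldots,x_n-x_0\) are the first \(n\) elements of a fixed \(F\)-cycle, and (3) holds.

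Now assume (1). For \(a,b\in\Sigma^*\) of the same length let \(a\oplus b\) be their letterwise sum. A \emph{context} is a pair \((\phi,\tau)\) with \(\phi\in\cK\) and \(\tau\) a type. It \emph{accepts} \((a,b)\) if \(\phi(a\oplus b)\tau=1\). It is \emph{independent} if every finite bipartite graph is realized by acceptance on strings of a common length. By (1), the context \((A,\tau(0))\) is independent. Write \(\sim\) for mutual reachability under strings over \(\Sigma+\Sigma\), both in \(\cK\) and among types. By finiteness there is an independent context \((\phi,\tau)\) such that
\begin{equation}\label{eq:min}
\text{if \((\phi g,h\tau)\) is independent then \(\phi g\sim\phi\) and \(h\tau\sim\tau\).}
\end{equation}
Work in an elementary extension of the full structure on strings and natural numbers. By compactness and Fact~\ref{fact:ind} there is an indiscernible graph of strings \(a_i,b_j\) of a common length \(L\) whose edges are the accepted pairs.

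Given finitely many vertices as parameters, a \emph{region} is obtained by choosing on each side one of the intervals that the parameters cut out, and keeping the vertices there that are adjacent to no parameter. A region is again a generic graph, indiscernible over the parameters. So if \(n\) is a position definable from the parameters, then for all edges of the region the part of \(a\oplus b\) before \(n\) acts on \(\cK\) and on types in the same way, say as \(\alpha\). Likewise for all non-edges the part from \(n\) onward acts in the same way, say as \(\beta\). Call the region \emph{decided at \(n\)} if \(\phi\alpha\beta\tau=1\). We note three things.
\begin{itemize}
\item If it is decided at \(n\), the prefixes realize the graph in the context \((\phi,\beta\tau)\). So \(\beta\tau\sim\tau\) by \eqref{eq:min}.
\item If it is undecided at \(n\), the suffixes realize the graph in the context \((\phi\alpha,\tau)\). So \(\phi\alpha\sim\phi\).
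\item Its status is the same at \(n\) and \(n+1\), since the letter in position \(n\) is constant on each side of the region.
\end{itemize}

\begin{claim}
We can arrange that there are positions \(m<n\) and three regions \(R_1,R_2,R_3\) with a side in common, as follows. In each region let \(\alpha\) be the action of an edge before \(m\), let \(\gamma\) and \(\gamma'\) be the actions of an edge and a non-edge on \([m,n)\), and let \(\beta\) be the action of a non-edge from \(n\) onward. Then
\[
\phi\alpha\gamma\sim\phi\ \text{ in }R_1,\qquad
\phi\alpha\gamma\beta\tau\ne\phi\alpha\gamma'\beta\tau\ \text{ in }R_2,\qquad
\gamma'\beta\tau\sim\tau\ \text{ in }R_3.
\]
\end{claim}
\begin{proof}
Suppose first that for some pair \((a^*,b^*)\) and some position definable from it, the four regions over the pair do not all have the same status. Then two regions with a common side differ, and by symmetry we may suppose this is the \(b\)-side. Take a second pair \((a^{**},b^{**})\) of the same type with \(a^*<a^{**}\), and let \(m,n\) be the positions defined by the two pairs, in increasing order. Consider the three regions given by \(a<a^*\), by \(a^*<a<a^{**}\) and by \(a>a^{**}\), with \(b\) on the appropriate side of both \(b^*\) and \(b^{**}\). By indiscernibility one of the outer regions is undecided at both positions, the other is decided at both, and the middle one changes status. These serve as \(R_1\), \(R_3\) and \(R_2\).

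So we may assume, here and after each replacement below, that the four regions always agree. Let \(e(a,b)\) be the length of the longest prefix \(g\) of \(a\oplus b\) with \(\phi g\sim\phi\). Fix an edge \((a^*,b^*)\), and suppose \(n=e(a^*,b^*)<L\). Consider the region below both parameters and the region above both. By indiscernibility the edges of one have \(e\le n\), and the edges of the other have \(e\ge n\). The former is decided at \(n+1\), and hence at \(n\). So the latter is also decided at \(n\). Pass to its prefixes of length \(n\) and to the context \((\phi,\beta\tau)\). Thus we may assume that \(\phi(a\oplus b)\sim\phi\) for every edge.

The mirror-image argument, applied to non-edges and suffixes, allows us to assume that \((a\oplus b)\tau\sim\tau\) for every non-edge. It replaces the strings by suffixes and \(\phi\) by \(\phi\alpha\), so it preserves the property just obtained. Now take \(m=0\), \(n=L\), and the whole graph as each of the three regions.
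\end{proof}

Choose \(b_0,b_1\) in the common side. Choose \(a_i\) in the other side of \(R_i\) so that \(a_1\) is adjacent to both, \(a_2\) only to \(b_1\), and \(a_3\) to neither. By elementarity we may replace these by standard strings, and \(m,n,L\) by standard positions, with the same actions. Let \(\mu_{i,\epsilon}\) be the part of \(a_i\oplus b_\epsilon\) on \([m,n)\). The claim gives strings
\[
f_\epsilon=p\,\mu_{1,\epsilon}\,\rho,\qquad v_\epsilon=p'\,\mu_{2,\epsilon}\,s',\qquad g_\epsilon=\rho'\,\mu_{3,\epsilon}\,s,
\]
with \(|p|=|p'|=m\) and \(|s|=|s'|=L-n\), such that \(\phi f_\epsilon=\phi\), \(g_\epsilon\tau=\tau\) and \(\phi v_0\tau\ne\phi v_1\tau\). Here \(\rho\) and \(\rho'\) are strings that return to \(\phi\) and \(\tau\). Append copies of \(f_0\) to \(f_\epsilon\), and prepend copies of \(g_0\) to \(g_\epsilon\), so that all four have the same length \(r\ge L\). Write \(g_\epsilon=hk_\epsilon\) with \(|k_\epsilon|=L\). Replace \(v_\epsilon\) by \(v_\epsilon h\), \(g_\epsilon\) by \(k_\epsilon h\), and \(\tau\) by \(k_0\tau=k_1\tau\). After exchanging the indices if necessary, we have three pairs of strings of length \(r\), with the same letterwise difference, such that
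\[
\phi f_\epsilon=\phi,\qquad g_\epsilon\tau=\tau,\qquad \phi v_\epsilon\tau=\epsilon.
\]
Any such strings give a tangle, so (2) holds. For each context these conditions define a regular language over \((\Sigma+\Sigma)^6\), and its emptiness is decidable.
\end{proof}

By the criteria of Kerr and Li \cite{KL}, the orbit closure of \(A\) in \(\{0,1\}^\Gamma\) is null if and only if \(A\) is NIP. It is tame if and only if no infinite set has all its finite subsets shattered by \(A\). Hence:

\begin{corollary}\label{cor:tame}
The subshift generated by an \(F\)-automatic set is tame if and only if it is null.
\end{corollary}

\section{Loops in NIP sets}
From now on \(\Gamma\) is finitely generated. If \(N\) kills the torsion, then cutting sets along the cosets of \(N\Gamma\) reduces our questions to \(N\Gamma\). So we take \(\Gamma=\Z^d\) and \(V=\Q^d\). By \cite[Theorem 3.11]{H2} our standing hypothesis says that all eigenvalues of \(F\) have modulus greater than \(1\).

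Replace \(F\) by a power so that its real eigenvalues are positive and no ratio of distinct eigenvalues is a root of unity. Then \(F\in\Q[F^r]\) for all \(r\ge1\), so a subspace invariant under a power of \(F\) is invariant under \(F\). Everything in this section applies equally to invariant lattices in subquotients of \(V^m\). Homomorphisms between such lattices that commute with \(F\) have automatic graphs, so images and preimages under them preserve automaticity.

Since \(F^{-n}\to0\), we have \(\bigcap_nF^n\Gamma=0\). If \(B\subseteq V_\R\) is bounded and \(f(0)\in F^{|f|}B\), then \(f\) is a string of digits composed with a bounded translation. So by Fact~\ref{fact:kernel},
\begin{equation}\label{eq:finite}
\{Af:f(0)\in F^{|f|}B\}\text{ is finite.}
\end{equation}
In particular an automatic set has finitely many residuals up to translation.

A \emph{family} is a non-empty finite set \(\ff\) of steps of the same positive length. Its \emph{span} is the smallest invariant subspace containing their differences. For a set \(\phi\), let \(H(\phi)\) be the group generated by the differences of loops of equal length. The \emph{loop space} \(W(\phi)\) is the subspace spanned by \(H(\phi)\). It is invariant and does not change when \(\phi\) is translated. If \(\phi\) has a loop, then by padding we can find a family of loops whose differences generate \(H(\phi)\). We say that \(\phi\) is \emph{periodic along} \(W\) if it is invariant under a subgroup of finite index in \(\Gamma\cap W\).

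The \emph{graph} of an automatic set \(A\) has the contexts as its vertices, and an edge from \((\phi,\sigma\tau)\) to \((\phi\sigma,\tau)\) for each \(\sigma\in\Sigma\). An expansion of \(x\), padded with zeros, gives \(x=\sigma_0\cdots\sigma_{j-1}(y_j)\) for each \(j\). It therefore gives a path with vertices \(q_j(x)=(A\sigma_0\cdots\sigma_{j-1},\tau(y_j))\). Let \(W(q)\) be the span of the differences of closed paths of equal length at \(q=(\phi,\tau)\). It is contained in \(W(\phi)\), and it depends only on the strongly connected component of \(q\). Let \(Q\) be the number of vertices. By appending return paths we see that
\begin{equation}\label{eq:cosets}
\text{for the paths \(g\) of a given length in the component of \(q\), the points \(g(0)\) lie in at most \(Q^2\) cosets of \(W(q)\).}
\end{equation}

The next lemma says that a sufficiently varied word forces the automaton into a component with many loops.

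\begin{lemma}\label{lem:escape}
Let \(\pi\colon\Gamma'\to\Gamma\) be a homomorphism of lattices commuting with \(F\), and let \(A\subseteq\Gamma'\) be automatic. Let \(\ff\) be a family on \(\Gamma\) with span \(W\), and let \(B\subseteq V_\R\) be bounded. There is \(n\) such that for all \(z\in V_\R\) and \(m\ge0\) some word \(w\) in \(\ff\) with \(|w|=n\) has the following property: whenever \(\pi(x)\in z+F^m(B+w(\Gamma))\), we have \(\pi W(q_j(x))\supseteq W\) for some \(j\in[m,m+n]\).
\end{lemma}
\begin{proof}
Call a component \emph{bad} if \(\pi W(q)\not\supseteq W\) for its vertices \(q\). The word \(w\) will consist of \(Q\) segments. Each segment has one block for each bad component \(\cS\), chosen so that the path of \(x\) cannot stay in \(\cS\) across that block. A path changes component fewer than \(Q\) times, so it spends a whole segment in one component, which cannot be bad.

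Suppose an initial part \(w_1\) has been chosen. Put \(j=m+|w_1|\), and let \(U=\pi W(q)\) for \(q\in\cS\). Let \(v\) be a candidate for the next block, of length \(k\). If the expansion of \(x\) begins with \(gg'\), where \(|g|=j\) and \(g'\) is a path of length \(k\) in \(\cS\), then for some \(b\in B\)
\[
v(0)-\pi g'(0)\equiv F^{-j}\bigl(\pi g(0)-z-F^mb-F^mw_1(0)\bigr)\pmod{F^k\Gamma}.
\]
The right side is a point of \(\Gamma\) at uniformly bounded distance from \(-F^{-j}z\). So by \eqref{eq:cosets}, \(v(0)\) must lie in one of \(C\) cosets of \((\Gamma\cap U)+F^k\Gamma\), where \(C\) is independent of \(z,m,w_1,k\). Pick \(f,f'\in\ff\) with \(t=f'-f\notin U\), and let \(r=|f|\). The elements \(F^{ri}t\) for \(0\le i\le C\) are distinct modulo \(U\). Hence they are distinct modulo \((\Gamma\cap U)+F^k\Gamma\) when \(k\) is a large multiple of \(r\). So one of the words \(f^if'f^{k/r-i-1}\) avoids all \(C\) cosets.
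\end{proof}

\begin{definition}
Let \(W\) be an invariant subspace. An automatic set \(D\) is \emph{\(W\)-rich} if some non-empty residual \(\phi\) of \(D\) has \(W(\phi)\supseteq W\). Otherwise it is \emph{\(W\)-poor}.
\end{definition}

\begin{lemma}\label{lem:poor}
\begin{enumerate}
\item If \(D\) is \(W\)-poor and the span of \(\ff\) contains \(W\), then the word given by Lemma~\ref{lem:escape} for \(A=D\) and \(\pi=\mathrm{id}\) is such that \(D\) misses \(z+F^m(B+w(\Gamma))\).
\item \(D\) is \(W\)-poor if and only if, for every family whose span contains \(W\) and every step \(u\), there is a word \(w\) in the family with \(D\cap uw(\Gamma)=\emptyset\).
\item Automatic subsets, finite unions, and images under steps of \(W\)-poor sets are \(W\)-poor.
\item If \(D\) is \(W\)-poor and \(N\ge1\), then there is a finite \(J\subseteq N(\Gamma\cap W)\) no translate of which lies in \(D\).
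\end{enumerate}
\end{lemma}
\begin{proof}
The residuals on the path of a point of \(D\) are non-empty. This gives (1), and one direction of (2). For the other direction use a family of loops of a non-empty residual. Part (3) follows from (1) and (2), concatenating words in the case of a union. For (4), apply (1) with \(m=0\) to the steps \(x\mapsto l+Fx\), where \(l\) is zero or belongs to a basis of \(N(\Gamma\cap W)\). Take \(J=\{w(0):|w|=n\}\).
\end{proof}

We now bring in NIP.

\begin{lemma}\label{lem:core}
Suppose \(\phi\) is automatic and NIP. Let \(f_1,\ldots,f_k\) be loops of \(\phi\) of length \(r\), and let \(t\) be the difference of two of them. Let \(g_i=f_i+e\) for a fixed \(e\in\Gamma\), and let \(v\) be a step whose length is divisible by \(r\). Then \(\phi vw=\phi(v+t)w\) for some word \(w\) in the \(g_i\).
\end{lemma}
\begin{proof}
Say \(t=g_2-g_1\). Replacing \(v\) by \(vg_1\), we may assume \(|v|=mr\) with \(m\ge1\). By \eqref{eq:finite} the sets \(\phi v\) and \(\phi(v+t)\) lie in a finite collection closed under the \(g_i\). In this proof, types are taken with respect to that collection. Choose a word \(w\) that sends every type into a terminal component for the action of the \(g_i\). Suppose that \(\phi(vy)\ne\phi(vy+t)\) for some \(y\in w(\Gamma)\), and let \(\tau\) be the type of \(y\).

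Put \(\alpha_0=g_1^m\) and \(\alpha_1=g_2g_1^{m-1}=\alpha_0+t\). There are words \(\gamma_\epsilon\) such that \(\gamma_\epsilon\alpha_\epsilon\) fixes \(\tau\). Then \(\beta_0=\gamma_1\alpha_1\gamma_0\alpha_0\) and \(\beta_1=\gamma_0\alpha_0\gamma_1\alpha_1\) have the same length, and both fix \(\tau\). Write \(\beta_\epsilon=\delta_\epsilon\alpha_\epsilon\). For a word \(\delta\) in the \(g_i\), let \(\bar\delta\) be the corresponding word in the \(f_i\). Note that \(\bar\delta-\delta\) depends only on \(|\delta|\). So the pairs \(\bar\beta_\epsilon\), \(\beta_\epsilon\) and \(\bar\delta_\epsilon(v+\epsilon t)\) have the same difference. Up to exchanging the indices, they form a tangle with \(y\). This contradicts Theorem~\ref{thm:local}.
\end{proof}

\begin{proposition}\label{prop:absorb}
Suppose \(\phi\) is automatic and NIP, and \(g\) is a loop of \(\phi\).
\begin{enumerate}
\item For each \(t\in H(\phi)\) there is a loop \(h\) such that \((g+t)h\) is a loop.
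\item For each \(t\in\Gamma\cap W(\phi)\) there is a step \(h\) such that \((g+t)h\) is a loop.
\item For each \(t\in H(\phi)\), the set \(\partial_t\phi\) is \(W\)-poor for every invariant \(W\) containing \(t\).
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take a family of loops whose differences generate \(H=H(\phi)\) and whose length is that of some \(g^k\). Write \(t\) as a sum of such differences, and apply Lemma~\ref{lem:core} with \(e=0\) to each in turn. We get a loop \(w\) with \(\phi(g^k+t)w=\phi g^kw=\phi\). Take \(h=g^{k-1}w\).

(2) Let \(n=|g|\), so that \(F^nH\subseteq H\). Suppose \(s\in\Gamma\) and \(F^ns\in H\). By (1) there is a loop \(h\) such that \((g+F^ns)h=g(h+s)\) is a loop. Then \(h+s\) is a loop, so \(s\in H\). Thus \(F^n\) is injective, and hence bijective, on the finite group \((\Gamma\cap W(\phi))/H\). Write \(t=t_1+F^nt_2\) with \(t_1\in H\). Then \((g+t)(h-t_2)=(g+t_1)h\), and (1) applies.

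(3) We may assume \(t\ne0\). Suppose \(\psi=(\partial_t\phi)v\) is non-empty and \(t\in W(\psi)\). By (1) and padding there are loops \(f_0\) and \(f_1=f_0+t\) of \(\phi\), and a loop \(g_0\) of \(\psi\), all of the same length \(r\). Factor \(g_0=hh'\) so that \(r\) divides \(|vh|\). Replace \(v\) by \(vh\) and \(g_0\) by \(h'h\). The new \(\psi\) is still non-empty and has the same loop space. Put \(g_1=g_0+t\). Every non-empty word \(w\) in \(g_0,g_1\) has the form \(g_0^k+t'\) with \(t'\in\Gamma\cap W(\psi)\). Since \(\psi\) is NIP, (2) shows that \(\psi w\ne\emptyset\). This contradicts Lemma~\ref{lem:core}.
\end{proof}

A tangle violates (3), by Lemma~\ref{lem:poor}(2). So we get a geometric form of Theorem~\ref{thm:local}.

\begin{corollary}\label{cor:criterion}
An automatic set is NIP if and only if, for each of its residuals \(\phi\) and each \(t\in H(\phi)\), the set \(\partial_t\phi\) is \(W\)-poor for the invariant subspace \(W\) generated by \(t\).
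\end{corollary}

So an NIP set is periodic along its loop space away from a small boundary. We show next that if it is not exactly periodic, then it contains a half-space in the limit.

\begin{proposition}\label{prop:half}
Suppose \(\phi\) is automatic and NIP, and is not periodic along the invariant subspace \(P\subseteq W(\phi)\). Then there are a non-zero linear form \(\ell\) on \(P\) and a set \(S\subseteq\Gamma\cap P\) such that:
\begin{enumerate}
\item \(\ker\ell=P\cap W(\psi)\) for some residual \(\psi\) of some \(\partial_t\phi\);
\item \(S\) is externally definable in \((\Gamma,+,\phi,\Gamma\cap P)\);
\item \(\ell(S)\) is bounded below, is unbounded above, and has bounded gaps.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose \(\Lambda=N(\Gamma\cap P)\) contained in \(H(\phi)\), with basis \((e_i)\). Let \(D=\bigcup_i\partial_{e_i}\phi\), which is \(P\)-poor by Proposition~\ref{prop:absorb}. Fix a loop \(f\), of length \(r\). For a point \(y\in\Gamma\), to be chosen shortly, put
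\[
\cA=y+P_\R,\qquad \Lambda_n=f^n(y)+\Lambda.
\]
Since \(\phi f=\phi\), the rule \(\Phi(f^{-n}x)=\phi(x)\) for \(x\in\Lambda_n\) defines a \(2\)-colouring \(\Phi\) of a dense subset of \(\cA\). Call an open ball in \(f^n(\cA)\) \emph{flat} if \(\Phi f^{-n}\) is constant on it wherever defined.

\begin{claim}\label{cl:porous}
For each \(\rho\) there is \(R\), independent of \(y\) and \(n\), such that every ball of radius \(R\) in \(f^n(\cA)\) contains a flat ball of radius \(\rho\).
\end{claim}
\begin{proof}
Let \(\xi\) be the centre, and let \(B\) be the ball of radius \(\rho+1\) about \(0\) in \(P_\R\). Apply Lemma~\ref{lem:poor}(1) to the steps \(x\mapsto l+Fx\), for \(l\) zero or some \(e_i\), with \(z=f^k(\xi)\) and \(m=rk\). For each \(k\) we get a word \(w\) of fixed length such that \(D\) misses \(f^k(\xi+w(0)+B)\). One word \(w\) serves for infinitely many \(k\). Take two coloured points within \(\rho\) of \(\xi+w(0)\). For large \(k\), their images under \(f^k\) are joined inside \(f^k(\xi+w(0)+B)\) by a path in \(\Lambda_{n+k}\) with increments \(\pm e_i\). So they have the same colour.
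\end{proof}

Fix \(\rho\) so that every ball of radius \(\rho\) in \(P_\R\) meets \(\Lambda\). Let \(J\) be the set of points of \(\Lambda\) within the corresponding distance \(R\) of \(0\). Then if \(x\in\Lambda_n\) and \(\phi\) is constant on \(x+J\), there is a flat ball of that colour within \(R\) of \(x\).

By hypothesis \(\phi(y_0)\ne\phi(y_0+t)\) for some \(y_0\in\Gamma\) and \(t\in\Lambda\). By Lemma~\ref{lem:poor} there is a loop \(w\) such that \(w(\Gamma)\) is so far from \(D\) that \(\phi\) is constant on \(w(y_0)+J\) and on \(w(y_0+t)+J\). The two constants differ. Take \(y=w(y_0)\). Then \(\cA\) contains flat balls of both colours.

\begin{claim}
The set \(Z_0\) of points of \(\cA\) that lie in no flat ball is covered by countably many cosets of proper subspaces \((P\cap W(\psi))_\R\), where \(\psi\) is a residual of some \(\partial_{e_i}\phi\).
\end{claim}
\begin{proof}
Let \(\xi\in Z_0\). Joining nearby points of different colours as above, we find \(i\) and points \(x_k\in\partial_{e_i}\phi\) with \(f^{-n_k}(x_k)\to\xi\) and \(n_k\to\infty\). If \(z\) is the fixed point of \(f\), then \(F^{-rn_k}x_k\to\xi-z\). Follow the paths of the \(x_k\) in the graph of \(\partial_{e_i}\phi\) backwards from position \(rn_k\). By diagonalization we get
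\[
\xi-z=y'+\sum_{j\ge1}F^{-j}\sigma_j,
\]
where \(y'\in\Gamma\) and \(\cdots\sigma_2\sigma_1\) is a left-infinite path through non-empty residuals. All but finitely many edges of this path lie in a single component, say that of \(q=(\psi,\tau)\). By \eqref{eq:cosets}, applied to partial sums, the sums of the left-infinite paths in that component lie in at most \(Q^2\) cosets of \(W(q)_\R\). So \(\xi\) belongs to one of countably many cosets of \(W(\psi)_\R\). Finally \(W(\psi)\not\supseteq P\), because \(\partial_{e_i}\phi\) is \(P\)-poor.
\end{proof}

For \(c\in\{0,1\}\) let \(O_c\) be the interior of the closure of the union of the flat balls of colour \(c\) in \(\cA\). These are disjoint non-empty regular open sets. So \(Z=\cA\setminus(O_0\cup O_1)\) is a non-empty closed subset of \(Z_0\). By the Baire category theorem there is a ball \(O\) such that \(Z\cap O\) is non-empty and lies in one of the cosets of the claim, say \(\Pi\). Each component of \(O\setminus\Pi\) lies in \(O_0\) or in \(O_1\). If they all lay in the same \(O_c\), then so would \(O\), which is impossible. So \(\Pi\) is a hyperplane, and within \(O\) it has \(O_0\) on one side and \(O_1\) on the other. Let \(\ell\) be a rational form that vanishes on its direction and increases towards \(O_1\). Then (1) holds, and \(\ell F\) is a positive multiple of \(\ell\).

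Fix \(\xi\in Z\cap O\), and choose \(x_n\in\Lambda_n\) at bounded distance from \(f^n(\xi)\). For a non-principal ultrafilter on \(\N\), let
\[
S=\{l\in\Lambda: x_n+l+J\subseteq\phi\text{ for almost all }n\}.
\]
This satisfies (2). The sets \(f^n(O)\) contain arbitrarily large balls about \(x_n\). A flat ball in \(f^n(O)\) has colour \(1\) exactly when it lies on the positive side of \(f^n(\Pi)\). So \(\ell(S)\) is bounded below, by the choice of \(J\). Conversely, suppose \(\ell(l)\) is large enough. By Claim~\ref{cl:porous}, for all large \(n\) there is a flat ball of colour \(1\) within a fixed distance of \(x_n+l\) that is large enough to contain a translate of \(J\) in \(\Lambda_n\). So \(S\) has a point within a fixed distance of \(l\), and (3) holds.
\end{proof}

When there is exact periodicity we get a normal form.

\begin{definition}
A \emph{valued \(F\)-set} is a subset of \(\Gamma\) of the form
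\[
\Bigl\{a_0+h_0+\sum_{i=1}^kF^{rn_i}(a_i+h_i):0\le n_1\le\cdots\le n_k,\ h_i\in H_i\Bigr\},
\]
where \(r\ge1\), the \(a_i\) lie in \(V\), and the \(H_i\) are \(F\)-invariant subgroups of \(\Gamma\).
\end{definition}

\begin{lemma}\label{lem:valued}
Suppose \(X\) is automatic and each non-empty residual of \(X\) is periodic along its loop space. Then \(X\) is a finite union of valued \(F\)-sets in which each \(H_i\) spans a sum of such loop spaces.
\end{lemma}
\begin{proof}
Choose \(N\) so that every non-empty residual \(\phi\) is invariant under \(N(\Gamma\cap W(\phi))\). An expansion of \(x\in X\) traces a path through the finite set of residuals \(Xg\) with \(g\in\Sigma^*\). Cut it where it changes component, as \(g_0\sigma_1g_1\cdots\sigma_kg_k\). Say \(g_j\) starts in position \(m_j\) at the residual \(\phi_j\), and put \(\Lambda_j=N(\Gamma\cap W(\phi_j))\). Adding one term at a time, starting from \(j=k\), we see that
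\[
x+\textstyle\sum_jF^{m_j}\Lambda_j\subseteq X.
\]
This coset does not change if \(g_j\) is replaced by a path \(g_j'\) with the same endpoints and length such that \(g_j'(0)\equiv g_j(0)\bmod N\). Indeed, then \(g_j'-g_j\in\Lambda_j\).

Enlarge the graph so that its vertices also record \(g(0)\) and \(F^{|g|}\) modulo \(N\), where \(g\) is the part of the current piece read so far. Let \(r\) be the factorial of the number of vertices. A long enough path contains disjoint simple cycles of equal length whose total length is \(r\). Delete such cycles until the path is of bounded length, and then restore the length by repeating one of the cycles deleted last. This shows that each \(g_j\) can be taken of the form \(\alpha\beta^e\gamma\), with \(|\beta|=r\) and \(\alpha,\gamma\) of bounded length, or else of bounded length itself. There are finitely many such patterns, and every choice of the exponents gives a path of the same kind. Summing geometric series, with the \(n_i\) the partial sums of the exponents, gives the stated form.
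\end{proof}

\section{Polarized sets}
\begin{definition}
A \emph{linear system} is a collection \(\cC\) of invariant subspaces of the spaces \(V^m\) that contains \(V\) and is closed under products, intersections, and images and preimages under the maps \(V^m\to V^n\) given by rational matrices. An \emph{object} is a quotient \(E=U/U_0\) of members of \(\cC\). Its lattice \(\Gamma_E\) is the image of \(\Gamma^m\cap U\). A \emph{morphism} is a linear map between objects whose graph is the image of a member of \(\cC\).
\end{definition}

The objects form an abelian category in which everything has finite length, so we may speak of composition factors. The \emph{hull} of a subspace of an object is the smallest subobject containing it. We write \(\Gamma\) for \(\Gamma_E\) when \(E\) is understood.

Fix a set \(\cO\) of isomorphism classes of one-dimensional objects. Call an object \emph{\(\cO\)-free} if none of its composition factors is in \(\cO\). For an object \(U\), define:
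\begin{itemize}
\item \(o(U)\), the smallest subobject such that \(U/o(U)\) is \(\cO\)-free;
\item \(p(U)\), the smallest subobject such that all composition factors of \(U/p(U)\) are in \(\cO\).
\end{itemize}
Both operations are monotone and idempotent, and they commute with surjective morphisms. We have \(U=o(U)+p(U)\), since the quotient by this sum can have no composition factor.

\begin{definition}\label{def:M}
Fix a non-zero \(v\in\Gamma\). The structure \(\cM(\cC,\cO)\) is the expansion of \((\Gamma,+)\) by the following sets, those on a quotient being pulled back to the relevant \(\Gamma^m\):
\begin{enumerate}
\item the subgroups \(\Gamma^m\cap U\) for \(U\in\cC\);
\item the \(F\)-sparse subsets of each \(\Gamma^m\), in the sense of \cite{BM,H2};
\item the positive half of \(\Gamma_E\cong\Z\) for each \(E\) in \(\cO\);
\item the relation \(\{(F^nv,x):n\ge0,\ x\in F^n\Gamma_E\}\) for each \(\cO\)-free object \(E\).
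\end{enumerate}
\end{definition}

All these sets are automatic. We will describe the definable sets by a condition on their digits. It says that once a sufficiently varied word has been read, the set is periodic above it in the directions \(p(U)\), and periodic below it in the directions \(o(U)\).

\begin{definition}
An automatic set \(X\subseteq\Gamma_E\) is \emph{polarized} if for every family \(\ff\), whose span has hull \(U\), there is \(N\ge1\) such that for every step \(u\):
\begin{enumerate}
\item[(P)] there is a word \(w\) in \(\ff\) such that \(Xuw\) is invariant under \(N(\Gamma\cap p(U))\);
\item[(O)] for each \(s\in N(\Gamma\cap o(U))\) there is a word \(w\) in \(\ff\) with \(\partial_sX\cap uw(\Gamma)=\emptyset\).
\end{enumerate}
\end{definition}

Both properties persist when \(w\) is extended on the right.

\begin{lemma}\label{lem:polloc}
Suppose \(X\) is polarized. There is \(N\) such that the following hold for all \(x\) and \(j\), where \(U\) is the hull of \(W(q_j(x))\).
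\begin{enumerate}
\item \(X\) is constant on \(x+F^jN(\Gamma\cap p(U))\).
\item \(X(x+s)=X(x)\) if \(s\in N(\Gamma\cap o(U))\) has an expansion of length at most \(j\).
\end{enumerate}
Moreover, \(\partial_sX\) is \(Y\)-poor for every subobject \(Y\) and every \(s\in N(\Gamma\cap o(Y))\).
\end{lemma}
\begin{proof}
For each vertex \(q\) with \(W(q)\ne0\), choose a family of closed paths at \(q\) that spans \(W(q)\). Let \(N\) serve for all these families. Write \(x=u(y)\), where \(u\) is the string of the first \(j\) digits, and let \(w\) be a word in the family chosen for \(q_j(x)\). Then \(Xuw=Xu\), so (P) gives (1). Also \(\tau(wy)=\tau(y)\), and in the situation of (2) both \(Xu\) and \(X(u+s)\) lie in \(\cK\). So \(x\in\partial_sX\) if and only if \(uw(y)\in\partial_sX\), and (O) gives (2). The last statement follows from (2), Lemma~\ref{lem:escape} with \(m\) large, and Lemma~\ref{lem:poor}(2).
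\end{proof}

\begin{proposition}\label{prop:closure}
The polarized sets are closed under Boolean operations, translations, and images and preimages under morphisms that preserve the lattices. Hence every set definable in \(\cM(\cC,\cO)\) is polarized.
\end{proposition}
\begin{proof}
For Boolean operations we concatenate words, and translations are absorbed into \(u\). For preimages we push the family forward, and use the fact that hulls, \(o\) and \(p\) commute with taking images.

Let \(X'=\pi(X)\) with \(X\subseteq\Gamma'\) polarized, and let \(N\) be as in Lemma~\ref{lem:polloc}. Let \(\ff\) be a family on the target with span \(W\) and hull \(U\). Call a vertex \(q\) of the graph of \(X\) \emph{good} if \(\pi W(q)\supseteq W\), and let \(U_q\) be the hull of \(W(q)\). For good \(q\) we have \(p(U)\subseteq\pi p(U_q)\) and \(o(U)\subseteq\pi o(U_q)\). So there is \(N'\) such that for all good \(q\)
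\[
N'(\Gamma\cap p(U))\subseteq\pi\bigl(N(\Gamma'\cap p(U_q))\bigr),\qquad
N'(\Gamma\cap o(U))\subseteq\pi\bigl(N(\Gamma'\cap o(U_q))\bigr).
\]
Given \(u\), Lemma~\ref{lem:escape} yields \(w\) such that every \(x\) with \(\pi(x)\in uw(\Gamma)\) passes through a good vertex in a position between \(|u|\) and \(|uw|\). By Lemma~\ref{lem:polloc}(1), the set \(X'uw\) is closed under adding elements of the group \(N'(\Gamma\cap p(U))\). This is (P).

For (O), let \(s\in N'(\Gamma\cap o(U))\), and choose a lift \(s_q\in N(\Gamma'\cap o(U_q))\) for each good \(q\). Lengthen \(u\) by a word in \(\ff\) so that every \(s_q\) has an expansion of length at most \(|u|\). Choose \(w\) as before, but for \(B=\{0,F^{-|u|}s\}\). If \(x\in X\) and \(\pi(x)\) lies in \(uw(\Gamma)\) or in \(uw(\Gamma)+s\), then \(x\pm s_q\in X\) for some good \(q\), by Lemma~\ref{lem:polloc}(2). So \(\partial_sX'\) misses \(uw(\Gamma)\).

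It remains to check the sets of Definition~\ref{def:M} against a family with span \(W\ne0\). If the set is \(W\)-poor, then (P) and (O) follow from Lemma~\ref{lem:poor}.
\begin{enumerate}
\item The subgroup \(\Gamma^m\cap U\) is \(W\)-poor unless \(W\subseteq U\). In that case it is invariant along the hull of \(W\).
\item Sparse sets are \(W\)-poor. Indeed, two distinct loops of equal length at a non-empty residual give exponentially many points with expansions of a given length, contrary to the growth characterization of sparsity in \cite[Section 5]{H2}.
\item Here \(W=E\), \(p(E)=0\), and every \(\partial_sX\) is finite.
\item By the sparse case this set is \(W\)-poor unless \(W\subseteq0\times E\). In that case \(o(U)=0\), so only (P) needs proof. Choose \(w\) so that the second coordinate of \(uw(0)\) is not in \(F^{|uw|}\Gamma_E\). Every point \((F^nv,x)\) of the relation that lies in the image of \(uw\) then has \(n<|uw|\). So the residual is invariant under \(0\times\Gamma_E\).\qedhere
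\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:nip}
Polarized sets are NIP. Hence \(\cM(\cC,\cO)\) is NIP.
\end{theorem}
\begin{proof}
Suppose a polarized set \(X\) has a tangle, with residual \(\phi=Xu\), length \(r\) and difference \(t\). Let \(U\) be the hull of \(t\), and let \(N\) serve for both \(\{f_0,f_1\}\) and \(\{g_0,g_1\}\). The group \(N(\Gamma\cap p(U))+N(\Gamma\cap o(U))\) has finite index in \(\Gamma\cap U\). So there are \(i<j\) with
\[
F^{ri}t-F^{rj}t=t_1+t_2,\qquad t_1\in N(\Gamma\cap p(U)),\quad t_2\in N(\Gamma\cap o(U)).
\]
By (P), \(\phi\) is invariant under \(t_1\). Put \(v=f_0^iv_0g_0^{j-i-1}g_1\). For every word \(w\) in \(g_0,g_1\) we have \(vw(y)\notin\phi\), whereas
\[
vw(y)+t_1+t_2=f_0^iv_1g_0^{j-i}w(y)\in\phi.
\]
So \(uvw(y)\in\partial_sX\) for \(s=F^{|u|}t_2\) and every \(w\), contradicting (O). Thus \(X\) is NIP by Theorem~\ref{thm:local}.

Any formula \(\theta(x;y)\) of \(\cM(\cC,\cO)\) can be written as \((x,0)+(0,y)\in X\), and \(X\) is polarized by Proposition~\ref{prop:closure}.
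\end{proof}

\begin{theorem}\label{thm:definable}
The sets definable in \(\cM(\cC,\cO)\) are exactly the polarized sets.
\end{theorem}
\begin{proof}
We must show that a polarized \(X\subseteq\Gamma_E\) is definable. Let \(\phi=Xu\) be a residual with a loop, and let \(U\) be the hull of \(W(\phi)\). Apply the definition to a family of loops spanning \(W(\phi)\). By (P), \(\phi\) is periodic along \(p(U)\), and so \(p(U)\subseteq W(\phi)\). By (O), for \(s\in N(\Gamma\cap o(U))\) there is a loop \(w\) such that \(w+s\) is also a loop, and so \(o(U)\subseteq W(\phi)\). Hence \(W(\phi)=U\) is a subobject.

We use induction on \(\dim E\), and then on the collection of \(W\) for which \(X\) is \(W\)-rich. This collection consists of the invariant subspaces of finitely many given subspaces. Such collections satisfy the descending chain condition: compare the numbers of maximal members in each dimension, starting from the top.

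\medskip\noindent\textbf{Case 1.} \emph{The loop spaces of all non-empty residuals are \(\cO\)-free.} Then each such residual is periodic along its loop space. By Lemma~\ref{lem:valued}, \(X\) is a finite union of valued \(F\)-sets whose subgroups span \(\cO\)-free subobjects \(U_i\). Splitting into cosets, we may suppose \(H_i=N\Gamma_{U_i}\). After clearing denominators, the tuples \((a_0+\sum_iF^{rn_i}a_i,F^{rn_1}v,\ldots,F^{rn_k}v)\) form the image of an \(F\)-sparse set. So \(X\) is definable, using (2) and (4) of Definition~\ref{def:M}.

\medskip\noindent\textbf{Case 2.} \emph{\(X\) is \(Y\)-rich for some subobject \(Y\) that is not \(\cO\)-free.} Take \(Y\) minimal. Then \(Y\) has a unique maximal subobject \(R\), which is \(\cO\)-free. So \(Y/R\) is in \(\cO\), \(o(Y)=Y\) and \(p(Y)=R\). Let \(N\) be as in Lemma~\ref{lem:polloc} and put \(\Lambda=N(\Gamma\cap Y)\), so that \(\partial_sX\) is \(Y\)-poor for all \(s\in\Lambda\). By Lemma~\ref{lem:poor}(3), the induction hypothesis applies to any polarized \(Y\)-poor set that is covered by finitely many translates of \(X\).

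Suppose \(R=0\), and let \(s\) generate \(\Lambda\). By induction \(\partial_sX\) and \(X\cap\partial_sX\) are definable. So are the images in \(E/Y\) of the intersections of \(X\) with the cosets of \(N\Gamma\). If the line \(x+\Z s\) meets \(\partial_sX\), then \(X(x)\) is determined by the value of \(X\) at the first point of \(\partial_sX\) at or above \(x\), or, if there is none, at the last one below \(x\). These points can be found using the ordering of \(Y\). If the line misses \(\partial_sX\), then \(X\) is constant on it, and its value can be read from the images in \(E/Y\). So \(X\) is definable.

Suppose \(R\ne0\). Apply Lemma~\ref{lem:escape} to the steps \(x\mapsto l+Fx\), for \(l\) zero or in a basis of \(\Lambda\), and then Lemma~\ref{lem:polloc}(1). We obtain a finite \(J\subseteq\Lambda\) and a group \(\Lambda'=N'(\Gamma\cap R)\) such that every translate of \(J\) contains a point \(x\) with \(X\) constant on \(x+\Lambda'\). Put
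\[
X'=\{x:x+J\subseteq X\}+\Lambda'.
\]
Then \(X'\) is polarized and \(X'\subseteq X-J\). On each coset of \(N'\Gamma\) it is the preimage of a polarized set in \(E/R\), so it is definable by induction. The symmetric difference of \(X\) and \(X'\) is contained in \(\bigcup_{s\in J}\partial_sX\), so it is \(Y\)-poor and is also definable by induction. Hence \(X\) is definable.
\end{proof}

\section{\texorpdfstring{A classification of the NIP expansions of \((\Gamma,+)\)}{A classification of the NIP expansions}}
Let \(\cM\) be an NIP expansion of \((\Gamma,+)\) by automatic sets. Let \(\cM^+\) be its expansion by all externally definable sets, which is NIP by Fact~\ref{fact:shelah}. The invariant subspaces \(U\subseteq V^m\) for which \(\Gamma^m\cap U\) is definable in \(\cM^+\) form a linear system \(\cC\). Let \(\cO\) consist of the one-dimensional objects on whose lattice the ordering is definable in \(\cM^+\). We will show that every set \(X\) definable in \(\cM\) is polarized. Such a set is automatic and NIP.

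A residual \(\phi=Xu\) need not be definable, as \(F\) is not in the language. But \(F^{|u|}\phi=(X-u(0))\cap F^{|u|}\Gamma\) is definable. The isomorphism \(F^{|u|}\colon\Gamma\to F^{|u|}\Gamma\) preserves every invariant subspace, and acts on one-dimensional objects by positive scalars. Each argument below uses one residual at a time, so after transport along this isomorphism we may treat \(\phi\) as definable.

\begin{lemma}\label{lem:loopdef}
If \(\phi\) is a residual of a set definable in \(\cM\), then \(W(\phi)\in\cC\).
\end{lemma}
\begin{proof}
We may assume that \(\phi\) has a loop. Fix a family of loops spanning \(W(\phi)\). By Proposition~\ref{prop:absorb}(3) there are words \(w_k\) in this family, with \(|w_k|\ge k\), such that \(w_k(\Gamma)+x\) misses \(\partial_t\phi\) for all \(x\in\Gamma\) and \(t\in H(\phi)\) of norm at most \(k\). Fix a non-principal ultrafilter, and for \(y\in\Gamma\) let
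\[
\psi_y=\{x:w_k(y)+x\in\phi\text{ for almost all }k\}.
\]
This set is externally definable and invariant under \(H(\phi)\). By \eqref{eq:finite} there is a finite collection \(\cK'\) that contains \(\phi(w_k+x)\) whenever \(k\) is large in terms of \(x\). So \(\psi_y\) depends only on the values at \(y\) of the members of \(\cK'\), and there are finitely many sets \(\psi_y\).

Suppose \(t\) stabilizes all of them. As only finitely many tuples of values occur, \(\phi(w_k+t)=\phi w_k=\phi\) for almost all \(k\). So \(t\in H(\phi)\). Thus \(H(\phi)\) is the intersection of finitely many definable stabilizers, and it has finite index in \(\Gamma\cap W(\phi)\).
\end{proof}

\begin{lemma}\label{lem:P}
Every residual \(\phi\) of \(X\) is periodic along \(P=p(W(\phi))\).
\end{lemma}
\begin{proof}
Otherwise take \(\ell\) and \(S\) as in Proposition~\ref{prop:half}. By Lemma~\ref{lem:loopdef}, \(\ker\ell\in\cC\). The sum of \(\ell(S)\) and a suitable finite set differs from a half-line of \(\ell(\Gamma\cap P)\) by finitely many points. So \(P/\ker\ell\) is in \(\cO\). This contradicts \(p(P)=P\).
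\end{proof}

\begin{lemma}\label{lem:O}
Suppose \(Y\in\cC\) has a unique maximal subobject \(R\), and \(Y/R\) is in \(\cO\). Then there is \(N\) such that \(\partial_sX\) is \(Y\)-poor for all \(s\in N(\Gamma\cap Y)\).
\end{lemma}
\begin{proof}
We prove this for each residual \(\phi=Xg\) with \(g\in\Sigma^*\), by induction on the number of residuals reachable from \(\phi\) by strings of digits. Call such a residual \emph{later} if \(\phi\) is not reachable from it. By induction there is \(\Lambda=N(\Gamma\cap Y)\) such that \(\partial_s\phi'\) is \(Y\)-poor for all \(s\in\Lambda\) and all later \(\phi'\).

If every \(\phi\sigma\) is later, then \(\partial_{Fs}\phi=\bigcup_{\sigma\in\Sigma}\sigma(\partial_s(\phi\sigma))\) is \(Y\)-poor for \(s\in\Lambda\), and we are done. So assume \(\phi\) has a loop \(f\), of length \(r\), and put \(W=W(\phi)\). If \(Y\subseteq W\) we are done by Proposition~\ref{prop:absorb}(3). Otherwise \(Y\cap W\subseteq R\), so the quotient map extends to a morphism \(\pi\colon Y+W\to Y/R\) that kills \(W\). Identify \(\pi(\Gamma\cap(Y+W))\) with \(\Z\). Then \(F\) acts on it as an integer \(\lambda\ge2\), and its ordering is definable.

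Suppose that \(D=\partial_s\phi\) is \(Y\)-rich for some \(s\in\Lambda\). We will show that \(\cM^+\) has IP. Let \(\psi\) be a non-empty residual of \(D\) with \(W(\psi)\supseteq Y\), and let \(y\in\psi\). For any finite \(K\subseteq H(\psi)\), Proposition~\ref{prop:absorb}(3) gives a loop \(w\) with \(w(y)+K\subseteq\psi\). Hence there is \(\Lambda'=N'(\Gamma\cap Y)\) such that \(D\) contains a translate of every finite subset of \(\Lambda'\). By Lemma~\ref{lem:poor}(4) there is a finite \(J\subseteq\Lambda'\) no translate of which lies in \(\partial_s\phi'\) for any later \(\phi'\). For \(n\) divisible by \(r\) and \(x_0\in\Gamma\), let
\[
S_n(x_0)=\{l\in\Gamma\cap Y:x_0+l+F^nJ\subseteq\partial_{F^ns}\phi\}.
\]
These sets are uniformly definable, with \(x_0\), \(F^ns\) and the elements of \(F^nJ\) as parameters. We make two observations.

First, \(\pi S_n(x_0)\) lies in at most \(C\) cosets of \(\lambda^n\Z\), where \(C\) is the number of residuals reachable from \(\phi\). To see this, let \(l\in S_n(x_0)\) and write \(x_0+l=g(y)\) with \(g\in\Sigma^*\) of length \(n\). Then \(y+J\subseteq\partial_s(\phi g)\), so \(\phi g\) is not later. If \(l'\) gives \(g'\) with \(\phi g'=\phi g\), then appending a path back to \(\phi\) shows that \(g-g'\in W\). So \(l-l'\in(\Gamma\cap W)+F^n(\Gamma\cap(Y+W))\), and hence \(\pi(l-l')\in\lambda^n\Z\).

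Second, write \(\pi\Lambda'=\kappa\Z\) with \(\kappa\ge1\). For suitable \(x_0\), the set \(\pi S_n(x_0)\) contains all multiples of \(\kappa\lambda^n\) in any prescribed bounded interval \(I\). Indeed, if \(K\subseteq\Lambda'\) is finite and \(x+K+J\subseteq D\), then \(S_n(f^{n/r}x)\supseteq F^nK\).

For such \(x_0\) let \(T_n=\pi S_n(x_0)+[0,\lambda^n/4C]\), computed in \(\Z\). These sets are uniformly definable, because the ordering is definable. For large \(n\), every subinterval of \(I\) of length \(3\kappa\lambda^n\) contains an interval of length \(\lambda^n/8C\) inside \(T_n\), and another disjoint from \(T_n\). Take \(n_1\ll\cdots\ll n_k\) and \(I\) large. By choosing nested intervals, starting from the largest scale, we see that every Boolean combination of \(T_{n_1},\ldots,T_{n_k}\) of the form \(\bigcap_iT_{n_i}^{\pm}\) is non-empty. As \(k\) is arbitrary, this contradicts NIP. So \(\partial_s\phi\) is \(Y\)-poor for all \(s\in\Lambda\).
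\end{proof}

\begin{theorem}\label{thm:main}
An expansion of \((\Gamma,+)\) by \(F\)-automatic subsets of its Cartesian powers is NIP if and only if it is a reduct of \(\cM(\cC,\cO)\) for some linear system \(\cC\) and some set \(\cO\) of isomorphism classes of one-dimensional objects.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:nip}. For the other, take \(\cM,\cC,\cO\) and \(X\) as above. By Theorem~\ref{thm:definable} it suffices to show that \(X\) is polarized. Let \(\ff\) be a family with span \(W\) and hull \(U\).

Given \(u\), Lemma~\ref{lem:escape} yields \(w\) such that every \(x\in uw(\Gamma)\) passes, in some position \(j\le|uw|\), through a residual \(\phi\) with \(W(\phi)\supseteq W\). By Lemma~\ref{lem:loopdef} we have \(W(\phi)\supseteq U\), so by Lemma~\ref{lem:P} \(\phi\) is periodic along \(p(U)\). The graph of \(X\) has finitely many vertices, so (P) holds with \(N\) independent of \(u\).

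For (O), let \(U'\) be the sum of the subobjects \(Y\subseteq U\) that satisfy the hypothesis of Lemma~\ref{lem:O}. Then \(U/U'\) is \(\cO\)-free. Indeed, suppose \(U'\subseteq U_1\subseteq U_2\subseteq U\) with \(U_2/U_1\) in \(\cO\). A minimal subobject of \(U_2\) not contained in \(U_1\) would be such a \(Y\), which is absurd. So \(o(U)\subseteq U'\).

The \(s\) for which \(\partial_sX\) is \(U\)-poor form a group, by Lemma~\ref{lem:poor}(3). By Lemma~\ref{lem:O} this group contains \(N(\Gamma\cap o(U))\) for some \(N\). By Lemma~\ref{lem:loopdef}, a set definable in \(\cM\) that is \(U\)-poor is also \(W\)-poor. Now (O) follows from Lemma~\ref{lem:poor}(2).
\end{proof}

Let \(\cC_{\max}\) be the linear system of all invariant subspaces. Two of its one-dimensional objects are isomorphic exactly when \(F\) acts on them by the same scalar. Recall that we have replaced \(F\) by a power, so that every eigenvalue with a rational power is rational.

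\begin{corollary}
Suppose \(F\) has \(k\) distinct rational eigenvalues. Among the NIP automatic expansions of \((\Gamma,+)\) that define all invariant subgroups of all \(\Gamma^m\), there are exactly \(2^k\) maximal ones up to interdefinability, namely the structures \(\cM(\cC_{\max},\cO)\). Every such expansion is a reduct of one of them.
\end{corollary}
\begin{proof}
For such an expansion, the linear system in the proof of Theorem~\ref{thm:main} is \(\cC_{\max}\). Different choices of \(\cO\) give incomparable structures. Indeed, a copy of \(\Z\) with its ordering and the uniformly definable subgroups \(\lambda^n\Z\) has IP, as witnessed by the sets \(\lambda^n\Z+[0,\lambda^n/2)\).
\end{proof}

\begin{corollary}\label{cor:irrational}
Suppose no eigenvalue of \(F\) has a rational power, and \(A\subseteq\Gamma^m\) is \(F\)-automatic. The following are equivalent:
\begin{enumerate}
\item The formula \(x+y\in A\) is NIP.
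\item \((\Gamma,+,A)\) is NIP.
\item \(A\) is a finite union of valued \(F\)-sets.
\end{enumerate}
Moreover, the expansion of \((\Gamma,+)\) by all such sets is NIP and has quantifier elimination.
\end{corollary}
\begin{proof}
Assume (1). No invariant subspace has an invariant hyperplane. So by Proposition~\ref{prop:half} every residual of \(A\) is periodic along its loop space, and Lemma~\ref{lem:valued} gives (3). Valued \(F\)-sets are definable in \(\cM(\cC_{\max},\emptyset)\), as in Case 1 of Theorem~\ref{thm:definable}. So (3) implies (2) by Theorem~\ref{thm:nip}, and clearly (2) implies (1). It follows that these sets are exactly the definable sets of \(\cM(\cC_{\max},\emptyset)\), which gives the last statement.
\end{proof}

\begin{example}
In general the linear system matters. Let \(\Gamma=\Z^2\) and \(F=2\), and put
\[
A_1=\{(x,0):x>0\},\qquad A_2=\{(0,y):y\ne0,\ v_2(y)\text{ is even}\}.
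\]
In the linear system generated by the two axes, the axes are not isomorphic. We may put the first in \(\cO\) and leave out the second, so \((\Gamma,+,A_1,A_2)\) is NIP. Now name the diagonal as well. This identifies the axes, so the set \(\{y>0:v_2(y)\text{ is even}\}\) becomes definable together with the ordering. That set is polarized for neither choice of \(\cO\), so the resulting structure has IP. Yet each of its three predicates is NIP as a subset of \(\Gamma\).
\end{example}

\end{document}
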